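# The Borodzik–Némethi signature formula from a single trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodzik and Némethi expressed the Tristram–Levine signatures of a link through its H-numbers and spectrum, and deduced that the spectrum is semicontinuous. We prove their formula by computing the leading term of one trace. The same computation covers all block sizes, the eigenvalue 1, and the signature at roots of the Alexander polynomial. No classification theorem is used.

## 1. The theorem

### Definitions

Write $X^*$ for the conjugate transpose, and $N$ for the $k\times k$ shift: $Ne_1=0$, $Ne_j=e_{j-1}$. An invertible complex matrix $S$ has *variation* $V=(S^*)^{-1}$ and *monodromy* $h=VS$.

Let $k\ge1$, $a\in[0,1)$, $u=\pm1$ and $\lambda=e^{2\pi ia}$. An invertible $k\times k$ matrix is a *block of type* $(k,a,u)$ if

$$h=\lambda(I+N),\qquad V_{k1}=\rho\,u\,i^{k+1}e^{\pi ia}\quad\text{for some }\rho>0. \tag{1}$$

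For such a block, put $\varepsilon=u$ if $k$ is odd and $\varepsilon=0$ if $k$ is even.

Let $L$ be an oriented link in $S^3$ with Seifert matrix $\Sigma$. Over $\mathbb R$, $\Sigma$ is S-equivalent to $0_\nu\oplus S$, with $S$ invertible of size $d$. After a complex congruence $S\mapsto P^*SP$,

$$S=S_{\rm off}\oplus(\text{a sum of blocks}), \tag{2}$$

where the monodromy of $S_{\rm off}$ has no eigenvalue on the unit circle. The *H-numbers* of $L$ are:

- $p^k_\lambda(u)$, the number of blocks of type $(k,a,u)$;
- $q^k_\mu$ for $0<|\mu|<1$, the number of Jordan blocks of $h$ with size $k$ and eigenvalue $\mu$. The eigenvalue $1/\bar\mu$ has equally many, because $(h^*)^{-1}=ShS^{-1}$.

Section 4 proves that (2) exists, that these numbers are link invariants, and that they are the numbers of [BN].

The *spectrum* $Sp$ is a multiset in $(0,2]$. Each block contributes $(k+\varepsilon)/2$ copies of $a+1$ and $(k-\varepsilon)/2$ copies of $a$, with $0$ replaced by $2$.

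The *extended spectrum* $ESp$ consists of $Sp$ and, for each $\mu=e^{2\pi i(c+iy)}$ with $c\in(0,1]$ and $y>0$, a further $\sum_k kq^k_\mu$ copies of both $c+iy$ and $c+1-iy$. Thus $\#ESp=d$. Put $H_x=\{z:x<\operatorname{Re}z<x+1\}$.

Let $\sigma(\zeta)$ and $n(\zeta)$ be the signature and nullity of $(1-\zeta)\Sigma+(1-\bar\zeta)\Sigma^T$. Let $\Delta_j\in\mathbb R[t^{\pm1}]$ be the greatest common divisor of the minors of $\Sigma-t\Sigma^T$ obtained by deleting $j$ rows and $j$ columns. Order the unit circle by the argument in $[0,2\pi)$.

### Statement

The central result of [BN] is the signature formula (A), with its spectral form (B). We also prove the two other results announced in their abstract, (C) and (D). See [BN, §§4.4, 4.2, 6.2].

**Theorem.** *Let $L$ be any oriented link, $x\in(0,1)$ and $\zeta=e^{2\pi ix}$.*

**(A)** *We have $n(\zeta)=n(\bar\zeta)=\nu+\sum_{k,u}p^k_\zeta(u)$, and*

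$$\sigma(\zeta)=\sigma(\bar\zeta)=-\sum_{\substack{\lambda<\zeta\\ k\text{ odd},\,u}}u\,p^k_\lambda(u)+\sum_{\substack{\lambda>\zeta\\ k\text{ odd},\,u}}u\,p^k_\lambda(u)+\sum_{k\text{ even},\,u}u\,p^k_\zeta(u).$$

**(B)** *We have*

$$\sigma(\zeta)=\#\big(Sp\setminus[x,x+1]\big)-\#\big(Sp\cap(x,x+1)\big)+\sum_{k\text{ even},\,u}u\,p^k_\zeta(u).$$

*If $ESp$ misses $\partial H_x$, then $\sigma(\zeta)=\#(ESp\setminus H_x)-\#(ESp\cap H_x)$.*

**(C)** *We have $\Delta_j=0$ for $j<\nu$. Let $\theta_1\le\dots\le\theta_r$ be the sizes of the Jordan blocks of $h$ at $\mu\ne0$, as listed by the H-numbers. For $j\geq0$, the order of $\Delta_{\nu+j}$ at $\mu$ is $\theta_1+\dots+\theta_{r-j}$, which is $0$ if $j\ge r$. In particular $\deg\Delta_\nu=d$.*

**(D)** *Let $L_1,L_2$ be links whose extended spectra miss $\partial H_x$. Let $d_1,d_2$ be the degrees of their first nonzero Alexander polynomials. Suppose that $L_1$ arises from $L_2$ in one of these ways:*

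- *(a) a negative crossing is changed to a positive one, and $d_1\ge d_2-1$;*
- *(b) any crossing is changed, and $d_1>d_2$;*
- *(c) an oriented band move (a hyperbolic transformation [Ka, Definition 12.3.3]) is performed, and $d_1\ge d_2$.*

*Then $\#(ESp_1\cap H_x)\ge\#(ESp_2\cap H_x)$.*

### Earlier proofs

In [BN], the H-numbers rest on Keef's theorems on S-equivalence [Ke] and on Némethi's classification of hermitian variation structures [Ne]. The proof of (A) is a sketch using anti-triangular normal forms and metabolic subspaces. It has four cases, according to the parity of $k$ and whether $\lambda=\zeta$. The sign for $k$ even and $\lambda=\zeta$ is said to require "much more effort" and is omitted.

The survey [BZ] states (A) away from the roots of the Alexander polynomial. For the general case it refers to [BN] and to equivalent formulas obtained from the classification of linking forms; see [BCP, §5]. Related descriptions of signature jumps are due to Matumoto [Ma] and Levine [Le]. Gilmer and Livingston [GL] bound the jumps for links by diagonalising over local rings, with separate arguments at $\pm1$.

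### What is new

The new contribution is the proof of (A). A block has exactly one small eigenvalue near $x=a$, so the trace of the inverse matrix gives its sign. Antiperiodicity then determines the whole signature function, including the value omitted in [BN]. The argument uses a single entry of $V$. It needs no explicit normal form of the pairing, metabolic subspaces, linking forms or analytic perturbation theory.

Part (D) is also slightly stronger than in [BN], where (a) assumes $d_1\ge d_2$ and (c) assumes $d_1>d_2$.

The idea of reading the signs of Jordan blocks from vanishing eigenvalues comes from the theory of the sign characteristic [GLR, MNTX]. Wimmer [Wi] extracts those signs from Hankel matrices of the inverse of a matrix polynomial. I have not found the trace argument below in the literature.

## 2. Proof of the signature formula

For any square matrix $T$ and real $x$, define the Hermitian matrix

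$$G_T(x)=i\big(e^{-\pi ix}\,T-e^{\pi ix}\,T^*\big),$$

and let $s_T(x)$ be its signature. This function is additive under direct sums and invariant under congruence. It is also antiperiodic:

$$s_T(x+1)=-s_T(x). \tag{3}$$

If $T$ is invertible, with variation $V$ and monodromy $h$, then

$$G_T(x)=ie^{-\pi ix}\,V^{-1}\big(h-e^{2\pi ix}I\big). \tag{4}$$

So $s_T$ is locally constant wherever $e^{2\pi ix}$ is not an eigenvalue of $h$. In particular, $s_{S_{\rm off}}$ is constant, and hence zero by (3).

**Lemma.** *For a block of type $(k,a,u)$,*

$$s(x)=\begin{cases}\varepsilon,& a-1<x<a,\\ u-\varepsilon,& x=a,\\ -\varepsilon,& a<x<a+1.\end{cases}$$

*Proof.* Put $\tau=e^{2\pi i(x-a)}-1$, so that $h-e^{2\pi ix}I=-\lambda(\tau I-N)$. For $0<|x-a|<1$, equation (4) gives

$$G(x)^{-1}=ie^{\pi ix}\lambda^{-1}\Big(\frac I\tau+\frac N{\tau^2}+\dots+\frac{N^{k-1}}{\tau^k}\Big)V.$$

Since $\tau\sim2\pi i(x-a)$ and $\operatorname{tr}(N^{k-1}V)=V_{k1}$, we obtain from (1)

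$$\lim_{x\to a}\,(x-a)^k\operatorname{tr}G(x)^{-1}=\frac{ie^{-\pi ia}V_{k1}}{(2\pi i)^k}=-\frac{\rho u}{(2\pi)^k}. \tag{5}$$

By (4), $\ker G(a)=\ker N$ is a line. So as $x\to a$, exactly one eigenvalue $\gamma(x)$ of $G(x)$ tends to zero. The others stay away from zero and keep their signs. Hence $\operatorname{tr}G(x)^{-1}=1/\gamma(x)+O(1)$, and (5) gives

$$\gamma(x)\sim-C\,u\,(x-a)^k\qquad\text{with }C>0. \tag{6}$$

Therefore, for small $\delta>0$,

$$s(a+\delta)=s(a)-u,\qquad s(a-\delta)=s(a)-(-1)^ku.$$

The function $s$ is constant on $(a,a+1)$, so (3) gives $s(a+\delta)=s(a+1-\delta)=-s(a-\delta)$. Adding the two equations yields

$$s(a)=\tfrac12\big(1+(-1)^k\big)u=u-\varepsilon.$$

Thus $s=-\varepsilon$ on $(a,a+1)$, and $s=\varepsilon$ on $(a-1,a)$ by (3). ∎

**Proof of (A).** We have

$$2\sin(\pi x)\,G_\Sigma(x)=(1-\bar\zeta)\Sigma+(1-\zeta)\Sigma^T,$$

and transposing the right side exchanges $\zeta$ and $\bar\zeta$. So $\sigma(\zeta)=\sigma(\bar\zeta)=s_\Sigma(x)$, and likewise for the nullities. Signature and nullity are invariant under S-equivalence (see (8) below), so we may replace $\Sigma$ by $0_\nu\oplus S$.

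Now add the values given by the Lemma over the blocks in (2), noting that $|x-a|<1$ for each block. This is the signature formula. By (4), the nullity is $\nu+\dim\ker(h-\zeta I)=\nu+\sum_{k,u}p^k_\zeta(u)$. ∎

*Example.* The matrix $S=u\begin{pmatrix}0&-2\\2&1\end{pmatrix}$ has $h=-(I+N)$ and $V_{21}=u/2$, so it has type $(2,\frac12,u)$. Here $G_S(\frac12)=\operatorname{diag}(0,2u)$ has signature $u$, as the Lemma asserts.

## 3. Spectrum, Alexander polynomials and semicontinuity

**Proof of (B).** A block with $a<x$ has $(k+\varepsilon)/2$ spectral numbers in $(x,x+1)$ and $(k-\varepsilon)/2$ outside $[x,x+1]$. The count outside minus the count inside is $-\varepsilon$. For $a>x$ the two counts are exchanged, giving $\varepsilon$. For $a=x$ both counts are zero. So the first formula is a restatement of (A).

If $ESp$ misses $\partial H_x$, then no block has $a=x$. Moreover, exactly one point of each pair $c+iy,\ c+1-iy$ lies in $H_x$. This gives the second formula. ∎

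**Proof of (C).** We may again replace $\Sigma$ by $0_\nu\oplus S$, and $S-tS^T=S^T(h-tI)$. Over $\mathbb C[t^{\pm1}]$, row and column operations turn $(\mu-t)I+N$ into $\operatorname{diag}(1,\dots,1,(t-\mu)^k)$.

We thus reach a diagonal matrix whose entries are $\nu$ zeros, some units, and one $(t-\mu)^k$ for each Jordan block of $h$. A nonzero minor must omit all the zeros. If it omits $j$ further entries, its order at $\mu$ is least when these are the entries of highest order at $\mu$. ∎

**Proof of (D).** A skein triple $L_+,L_-,L_0$ has Seifert matrices with two standard properties [Li, Chapter 8]:

- $\Sigma_0$ is $\Sigma_\pm$ with the last row and column deleted;
- $\Sigma_--\Sigma_+=\operatorname{diag}(0,\dots,0,1)$.

They come from attaching a band with either half twist to a connected Seifert surface of $L_0$. In this convention the positive Hopf band has Seifert matrix $(-1)$.

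Thus $G_{\Sigma_0}(x)$ is the restriction of $G_{\Sigma_\pm}(x)$ to a hyperplane, and $G_{\Sigma_-}(x)-G_{\Sigma_+}(x)$ is positive semidefinite. Consequently, at $\zeta$,

$$|\sigma_{L_\pm}-\sigma_{L_0}|\le1,\qquad \sigma_{L_+}\le\sigma_{L_-}.$$

Two links related by an oriented band move occur as $L_+$ and $L_0$, in some order. Indeed, put two cancelling half twists in the band; smoothing either crossing cuts the band.

So $\sigma_{L_1}-\sigma_{L_2}$ is at most $0$, $2$ and $1$ in cases (a), (b) and (c) respectively. In each case it is at most $d_1-d_2+1$.

Put $m_j=\#(ESp_j\cap H_x)$. By (B), $\sigma_{L_j}=d_j-2m_j$, and therefore

$$2(m_1-m_2)=(d_1-d_2)-(\sigma_{L_1}-\sigma_{L_2})\ge-1.$$

Since $m_1-m_2$ is an integer, $m_1\ge m_2$. ∎

## 4. The definitions need no classification theorem

A reader who accepts the definition of H-numbers in [BN], and the usual S-equivalence invariance of $\sigma$, $n$ and $\Delta_j$, needs only §4.1. The remaining subsections replace the appeals to [Ke] and [Ne]. We neither use nor reprove Némethi's result that the H-numbers determine $S$ up to congruence.

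### 4.1. Agreement with the conventions of [BN]

Suppose that $h=\lambda(I+N)$ with $|\lambda|=1$. Put $A=V^{-1}=S^*$ and $b=S-S^*=A(h-I)$. Taking the adjoint of $Se_1=\lambda S^*e_1$ gives

$$e_1^*A=\bar\lambda\,e_1^*S=\bar\lambda\, e_1^*Ah=e_1^*A(I+N).$$

So the first row of $A$ is $(0,\dots,0,A_{1k})$. It follows that

$$A_{1k}V_{k1}=1,\qquad b_{1k}=(\lambda-1)A_{1k}. \tag{7}$$

In [BN, §2.2], with their $n=1$, the structure $\mathcal W^k_\lambda(u)$ has this monodromy. Its sign is fixed, up to a positive factor, by

$$b_{1k}=u\,i^{-k}\quad(\lambda\ne1),\qquad\quad (V^{-1})_{1k}=u\,i^{-k-1}\quad(\lambda=1).$$

Since $\lambda-1=2i\sin(\pi a)e^{\pi ia}$, equations (7) turn both conventions into (1). Isomorphism of variation structures is congruence of the matrices $S$. So the decomposition in [BN] is an instance of (2), with their summands $\mathcal V^{2k}_\mu$ making up $S_{\rm off}$.

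### 4.2. Reduction to $0_\nu\oplus S$

Real S-equivalence is generated by real congruence, the enlargement

$$T\longmapsto T'=\begin{pmatrix}T&\xi&0\\0&0&1\\0&0&0\end{pmatrix},$$

and its transposed version. Any two Seifert matrices of a link are S-equivalent [Li, Chapter 8].

The last row and the last column of $G_{T'}(x)$ each have one nonzero entry, of modulus $1$. Using these entries to clear $\xi$ gives

$$G_{T'}(x)=P(x)^*\left(G_T(x)\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}\right)P(x), \tag{8}$$

with $P(x)$ continuous and invertible. In the same way, $T'-tT'^T$ reduces to $(T-tT^T)\oplus I_2$. Thus $\sigma$, $n$ and the $\Delta_j$ are invariant under S-equivalence.

Now let $T$ be real and singular, and put $B(v,w)=v^TTw$. Choose $e\neq0$ with $B(e,\cdot)=0$. If also $B(\cdot,e)=0$, a summand $(0)$ splits off.

Otherwise choose $f$ with $B(f,e)=1$, and a basis $w_1,\dots,w_m,e$ of $\ker B(\cdot,e)$. Add multiples of $e$ to $f$ and to the $w_j$ so that $B(f,f)=B(f,w_j)=0$. In the basis $w_1,\dots,w_m,f,e$, the matrix is an enlargement. Induction on the size gives the form $0_\nu\oplus S$.

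### 4.3. Existence of (2)

This is the standard splitting argument for isometries; compare [Mi]. Put $(v,w)=v^*S^*w$. The monodromy is characterised by $(v,hw)=\overline{(w,v)}$. Hence $h$ is an isometry, and the left and right orthogonal complements of an $h$-invariant subspace coincide. So every nondegenerate $h$-invariant subspace splits off.

Let $\lambda=e^{2\pi ia}$, with $a\in[0,1)$, be an eigenvalue of $h$, and put $E=\lambda^{-1}h-I$. Then $(Ev,w)=-(v,(I+E)^{-1}Ew)$. So $U=\ker E^d$ is orthogonal to its complement $\operatorname{im}E^d$, and is therefore nondegenerate.

Let $k$ be minimal with $E^kU=0$. The sesquilinear form $(E^{k-1}v,w)$ on $U$ is nonzero. By polarisation, $(E^{k-1}v,v)\ne0$ for some $v\in U$.

Let $W$ have the basis $e_j=E^{k-j}v$, $1\le j\le k$. Every nonzero invariant subspace of $W$ contains $e_1$. The radical of $W$ is invariant and does not contain $e_1$, so it is zero. Thus $W$ splits off, with monodromy $\lambda(I+N)$.

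For this summand, $V_{k1}\ne0$ by (7). The first equality in (5) uses only the form of $h$, and its left side is real. So $i^{-k-1}e^{-\pi ia}V_{k1}$ is real and nonzero, and (1) holds for a unique sign $u$. Induction gives (2).

### 4.4. Invariance

By the min–max principle, replacing a Hermitian matrix $G$ by $P^*GP$, with $P$ invertible, multiplies its $j$-th eigenvalue by a factor between the least and greatest eigenvalues of $P^*P$. This is Ostrowski's theorem [HJ, §4.5].

Let $\gamma_1(x)\le\gamma_2(x)\le\cdots$ be the eigenvalues of $G_\Sigma(x)$. Count the indices $j$ for which

$$-u\,\gamma_j(x)/(x-a)^k$$

stays between two positive constants as $x\downarrow a$. By Ostrowski's theorem and (8), this count is unchanged by complex congruence and by S-equivalence. Evaluated on $0_\nu\oplus S$ in the form (2), it equals $p^k_\lambda(u)$ by (6). So $p^k_\lambda(u)$ depends only on $L$.

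Finally, (C) shows that $\nu$ and the $q^k_\mu$ are determined by the polynomials $\Delta_j$. They too depend only on $L$. ∎
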